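\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xu}{X_{\mathrm{univ}}}

\begin{document}

\title[Semi-positive holomorphic sectional curvature]
{A short proof of the structure theorem for projective manifolds with semi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsumura's structure theorem for smooth projective varieties with semi-positive holomorphic sectional curvature. We apply the classical Bochner formula for $(1,1)$-forms to the orthogonal projection onto the horizontal directions of an MRC fibration. The terms of this formula without a sign are exactly those in the Chern-Weil formula for the degree of the normal sheaf, and it follows that the projection is parallel. The de Rham decomposition then produces the fibration, its local triviality, and the isometric splitting at once. The argument uses no singular hermitian metrics with positive curvature currents and no structure theory of holomorphic foliations.
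\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By the work of Howard-Smyth-Wu \cite{HSW81} and Mok \cite{Mok88}, a compact K\"ahler manifold with semi-positive bisectional curvature is a fiber bundle over a flat manifold, with a Hermitian symmetric fiber. For the holomorphic sectional curvature, Yau conjectured that positivity forces rational connectedness. Heier-Wong \cite{HW20} proved this for projective manifolds, and Yang \cite{Yan18} for compact K\"ahler manifolds. Matsumura then described the semi-positive case. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theo}[Matsumura \cite{Mat22}]\label{thm-main}
Let $g$ be a K\"ahler metric with semi-positive holomorphic sectional curvature on a smooth projective variety $X$.
\begin{itemize}
\item[(1)] There is a smooth, locally trivial morphism $\phi\colon X\to Y$ whose fiber $F$ is rationally connected and whose base $Y$ is a smooth projective variety with a flat K\"ahler metric $g_Y$. It is an MRC $($maximal rationally connected$)$ fibration of $X$. Some abelian variety $A$ is a finite \'etale cover of $Y$, and $X^*:=A\times_YX\to A$ is the Albanese map of $X^*$, locally trivial with fiber $F$.
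\item[(2)] Put $m:=\dim Y$. The universal cover $\Xu$ of $X$ is biholomorphic to $\C^m\times F$, in such a way that the diagram
\[
\xymatrix@C=36pt@R=22pt{
\Xu\cong\C^m\times F \ar[r]\ar[d] & X^*\ar[r]\ar[d] & X\ar[d]^{\phi}\\
\C^m\ar[r] & A\ar[r] & Y}
\]
commutes. The group $\pi_1(X)$ contains $\mathbb{Z}^{2m}$ as a normal subgroup of finite index.
\item[(3)] The fiber $F$ has a K\"ahler metric $g_F$ with semi-positive holomorphic sectional curvature such that the biholomorphism in $(2)$ identifies the pull-back of $g$ with the product of the pull-back of $g_Y$ and $g_F$.
\end{itemize}
\end{theo}

The earlier proofs start from an MRC fibration $f\colon X\dashrightarrow Z$ and the pseudo-effective line bundle $L=f^*K_Z\subset\Omega_X^m$, and they have two parts. The first part splits $T_X$. For this, Matsumura \cite{Mat18,Mat22} resolves the singularities of the metric induced on $L$, constructs frames from minimizers of the holomorphic sectional curvature, and integrates along the fibers of $f$. The closest work to ours is that of Zhang-Zhang \cite{ZZ23}, who showed that every pseudo-effective invertible subsheaf of $\Omega^m_X$ is parallel. They prove an integral inequality involving a singular plurisubharmonic weight of $L$, with the help of Bedford-Taylor theory. In \cite{ZZ25} they obtain the structure theorem, under more general curvature conditions, from an inequality of the same kind. (See also \cite{Mat25} for compact K\"ahler manifolds.) The second part passes from the splitting to the fibration. In \cite{Mat22,ZZ25}, and again in \cite[Proposition 3.2]{Wan26}, it rests on H\"oring's theorem on foliations with a rationally connected leaf \cite{Hor07} and on Ehresmann's theorem.

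We keep the starting point and replace both parts. The first is replaced by the following theorem, in which $L$ enters only through its degree. Here a twisted $m$-form is called \emph{decomposable} if its value at each point is a wedge product of $m$ covectors.

\begin{theo}\label{thm-key}
Let $(X,g)$ be a compact K\"ahler manifold with semi-positive holomorphic sectional curvature. Let $L$ be a line bundle with $\deg L\geq0$, and let $\eta\in H^0(X,\Omega_X^m\otimes L^{-1})$ be a non-zero decomposable section. Then there is a parallel orthogonal decomposition $T_X=V\oplus W$ such that $W=\Ker\eta$ on $\{\eta\neq0\}$ and the holomorphic sectional curvature vanishes on $V$.
\end{theo}

Let $P$ be the orthogonal projection onto $(\Ker\eta)^\perp$, and let $S(P)$ be the scalar curvature of this subspace. The core of the proof is the chain
\begin{equation}\label{eq-chain}
0\ \leq\ \int_X S(P)\ \leq\ \int_X\big(|\dbar P|^2+\tr(P\Ric)\big)\ \leq\ -\deg L\ \leq\ 0 .
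\end{equation}
The first inequality is Berger's averaging formula, the second is the Bochner formula applied to $P$, and the third is the Chern-Weil formula. The second part is replaced by a direct application of the de Rham decomposition.

\begin{theo}\label{thm-quot}
Let $g$ be a K\"ahler metric on a smooth projective variety $X$, and let $T_X=V\oplus W$ be a parallel orthogonal decomposition with $V$ of rank $m$. Assume that the holomorphic sectional curvature vanishes on $V$, and that $X$ contains a smooth rationally connected projective subvariety $F$ with $T_F=W|_F$. Then $\Xu$ is holomorphically isometric to $\C^m\times(F,g|_F)$, where $\C^m$ is Euclidean. The group $\pi_1(X)$ acts on this product factor by factor, and its action on $\C^m$ is free, properly discontinuous, and cocompact.
\end{theo}

The individual tools are classical, and the new point is their combination in \eqref{eq-chain}. The Bochner formula for $(1,1)$-forms was used for bisectional curvature in \cite{BG65,HSW81}. Related integral formulas for pairs of orthogonal distributions are due to Walczak \cite{Wal90} and, in the holomorphic setting, Svensson \cite{Sve03}. Treating a subsheaf as a projection of class $W^{1,2}$ comes from \cite{UY86,Sim88}. The scalar curvature of the horizontal space appears in \cite{HW20}, and variation at a minimizer of the holomorphic sectional curvature in \cite{Yan18,Mat18}. The use of the theorems of de Rham and Bieberbach follows the case of semi-positive Ricci curvature \cite{CG71,CDP15}, and an approach through the de Rham decomposition was suggested in \cite{ZZ23,Mat25}. As in the earlier proofs, we take the pseudo-effectivity of $K_Z$ from \cite{GHS03,BDPP13}. No result of \cite{Mat18,Mat22,Mat25,ZZ23,ZZ25,Hor07} is used.

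\section{Preliminaries}\label{sec2}

All manifolds are connected. In Subsections \ref{subsec2-1} and \ref{subsec2-2}, $(X,g)$ is a compact K\"ahler manifold of dimension $n$, and integrals are taken with respect to its volume form.

\subsection{Curvature and degree}\label{subsec2-1}

Let $\nabla$ be the Chern connection of the holomorphic tangent bundle $T_X$, and let $\{e_i\}$ be a local unitary frame. We write $\nabla_i$ and $\nabla_{\bar\jmath}$ for covariant derivatives of tensors in the directions $e_i$ and $\bar e_j$. We put
\[
R_{i\bar\jmath}:=\nabla_i\nabla_{\bar\jmath}-\nabla_{\bar\jmath}\nabla_i\in\End(T_X),\qquad
R_{i\bar\jmath k\bar l}=R(e_i,\bar e_j,e_k,\bar e_l):=\langle R_{i\bar\jmath}e_k,e_l\rangle ,
\]
and $\Ric:=\sum_jR_{j\bar\jmath}$. Since $g$ is K\"ahler, $R_{i\bar\jmath k\bar l}$ is symmetric in $i,k$ and in $j,l$. The holomorphic sectional curvature is the restriction of $H(v):=R(v,\bar v,v,\bar v)$ to unit vectors.

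For a hermitian endomorphism $B$ of $T_X$, define
\[
S(B):=\sum_{i,j}R(Be_i,\bar e_i,Be_j,\bar e_j),\qquad |\dbar B|^2:=\sum_{i,j}|(\nabla_{\bar\imath}B)e_j|^2 .
\]
Since $\nabla_iB$ is the adjoint of $\nabla_{\bar\imath}B$, we also have $|\dbar B|^2=\sum_{i,j}|(\nabla_iB)e_j|^2$.

We need two averages of $H$, both obtained by expanding $H$ and using the symmetries of $R$. If $P$ is the orthogonal projection onto the span $V$ of $e_1,\dots,e_m$, then Berger's formula reads
\begin{equation}\label{eq-berger}
S(P)=\sum_{i,j\leq m}R_{i\bar\imath j\bar\jmath}
=\frac{m(m+1)}{2}\cdot\big(\text{mean of $H$ on the unit sphere of $V$}\big).
\end{equation}
For tangent vectors $v,w$ at a point and $t\in\mathbb{R}$, we have
\begin{equation}\label{eq-circle}
\frac1{2\pi}\int_0^{2\pi}H(v+te^{\sqrt{-1}\theta}w)\,d\theta=H(v)+4t^2R(v,\bar v,w,\bar w)+t^4H(w).
\end{equation}

Put $\Delta:=\sum_i\nabla_i\nabla_{\bar\imath}$ on functions. The \emph{mean curvature} of a line bundle $L$ with a smooth hermitian metric $h$ is the function $\kappa_h:=-\Delta\log|s|_h^2$, where $s$ is any local holomorphic frame. The \emph{degree} is $\deg L:=\int_X\kappa_h$. Up to a positive constant it equals $c_1(L)\cdot[\omega_g]^{n-1}$, so it is additive in $L$ and non-negative when $L$ has a non-zero section.

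Finally, let $W$ be a holomorphic subbundle of $T_X$ over an open set, and let $P$ be the orthogonal projection onto $W^\perp$. The trace of the Gauss-Codazzi formula \cite[Chapter V, \S14]{Dem} says that the quotient metric on $\det(T_X/W)$ has mean curvature
\begin{equation}\label{eq-GC}
|\dbar P|^2+\tr(P\Ric).
\end{equation}

\subsection{The Bochner formula}\label{subsec2-2}

The next lemma expresses the non-negativity of the Laplacian on real $(1,1)$-forms. It needs no assumption on the curvature.

\begin{lemm}\label{lem-Bochner}
Every hermitian endomorphism $B$ of $T_X$ of Sobolev class $W^{1,2}$ satisfies
\[
\int_XS(B)\leq\int_X\big(|\dbar B|^2+\tr(B^2\Ric)\big).
\]
\end{lemm}

\begin{proof}
Both sides are continuous in the $W^{1,2}$-norm, so we may assume that $B$ is smooth. Put $\delta B:=\sum_j(\nabla_{\bar\jmath}B)e_j$. Integration by parts gives
\begin{align*}
I:=\int_X\sum_{i,j}\big\langle(\nabla_iB)e_j,(\nabla_jB)e_i\big\rangle
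&=-\int_X\sum_{i,j}\big\langle(\nabla_{\bar\jmath}\nabla_iB)e_j,Be_i\big\rangle,\\
\int_X|\delta B|^2&=-\int_X\sum_{i,j}\big\langle(\nabla_i\nabla_{\bar\jmath}B)e_j,Be_i\big\rangle .
\end{align*}
At a given point, choose the frame so that $Be_i=\lambda_ie_i$. Then
\[
\sum_{i,j}\big\langle[R_{i\bar\jmath},B]e_j,Be_i\big\rangle
=\sum_{i,j}(\lambda_j-\lambda_i)\lambda_iR_{i\bar\jmath j\bar\imath}
=S(B)-\tr(B^2\Ric),
\]
where we used $R_{i\bar\jmath j\bar\imath}=R_{i\bar\imath j\bar\jmath}$. Subtracting the two integral identities, we obtain
\[
\int_X\big(S(B)-\tr(B^2\Ric)\big)=I-\int_X|\delta B|^2\leq I,
\]
and $I\leq\int_X|\dbar B|^2$ by the Cauchy-Schwarz inequality.
\end{proof}

\subsection{MRC fibrations and Riemannian products}\label{subsec2-3}

Besides Kodaira's embedding theorem, we quote the following four results. None of them assumes semi-positivity of any curvature.

\begin{lemm}[\cite{Cam92,KMM92,GHS03,BDPP13}]\label{lem-MRC}
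Every smooth projective variety $X$ has a dominant rational map $f\colon X\dashrightarrow Z$ to a smooth projective variety, called an MRC fibration, with the following properties. It restricts to a smooth proper morphism with rationally connected fibers between non-empty Zariski open sets, and $Z$ is not uniruled. If $\dim Z>0$, then $K_Z$ is pseudo-effective.
\end{lemm}

\begin{lemm}[{\cite[Corollary 4.18]{Deb01}}]\label{lem-RC}
A smooth rationally connected projective variety is simply connected.
\end{lemm}

\begin{lemm}[{de Rham, \cite[Chapter IV, \S6 and Chapter IX, \S8]{KN}}]\label{lem-deRham}
A parallel orthogonal decomposition $T_X=V\oplus W$ on a compact K\"ahler manifold is induced by a holomorphic isometry $\Xu\cong M\times N$, where $M$ and $N$ are complete simply connected K\"ahler manifolds tangent to the pull-backs of $V$ and $W$.
\end{lemm}

\begin{lemm}[{Bieberbach, \cite[Chapter I]{Cha86}}]\label{lem-Bieberbach}
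In a discrete cocompact group of isometries of $\mathbb{R}^k$, the translations form a lattice of rank $k$, which is a normal subgroup of finite index.
\end{lemm}

\section{Proof of the main result}\label{sec3}

We prove Theorems \ref{thm-key} and \ref{thm-quot}, and then apply them to an MRC fibration.

\begin{proof}[Proof of Theorem \ref{thm-key}]
Put $X_o:=\{\eta\neq0\}$, whose complement is a proper analytic subset. Since $\eta$ is decomposable, $W:=\Ker\eta=\{v\mid\iota_v\eta=0\}$ is a holomorphic subbundle of corank $m$ over $X_o$. Let $P$ be the orthogonal projection onto $V:=W^\perp$. It is smooth on $X_o$ and bounded.

\smallskip
\emph{Step 1: the Chern-Weil inequality.}
Fix any smooth hermitian metric $h$ on $L$, and let $\psi:=|\eta|^2\in C^\infty(X)$. Write $\eta=\eta_s\otimes s^{-1}$ with a local holomorphic frame $s$ of $L$, so that $\psi=|\eta_s|^2/|s|_h^2$. On $X_o$, the form $\eta_s$ is a holomorphic frame of the dual of $\det(T_X/W)$. Hence \eqref{eq-GC} gives
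\[
\Delta\log\psi=|\dbar P|^2+\tr(P\Ric)+\kappa_h\quad\text{on }X_o .
\]
For $\varepsilon>0$, the function $\log(\psi+\varepsilon)$ is smooth on $X$. On $X_o$ it is a convex function of $\log\psi$, with derivative $\psi/(\psi+\varepsilon)$. Therefore
\[
0=\int_X\Delta\log(\psi+\varepsilon)\geq\int_{X_o}\frac{\psi}{\psi+\varepsilon}\big(|\dbar P|^2+\tr(P\Ric)+\kappa_h\big).
\]
Let $\varepsilon\downarrow0$. We use monotone convergence for the first term and dominated convergence for the other two, which are bounded. This shows that $\dbar P\in L^2(X_o)$ and
\begin{equation}\label{eq-CW}
\int_{X_o}\big(|\dbar P|^2+\tr(P\Ric)\big)\leq-\deg L .
\end{equation}

\smallskip
\emph{Step 2: the Bochner inequality.}
Since $P$ is hermitian, the full derivative $\nabla P$ lies in $L^2(X_o)$. The set $X\setminus X_o$ has real codimension at least two, so in a chart it is missed by almost every line parallel to a given real coordinate axis. Integrating by parts along such lines, we see that the derivatives of $P$ on $X_o$ are its weak derivatives on $X$. Thus $P\in W^{1,2}(X)$. Lemma \ref{lem-Bochner}, the identity $P^2=P$, and \eqref{eq-CW} now yield
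\begin{equation}\label{eq-degree}
\int_{X_o}S(P)\leq-\deg L .
\end{equation}

\smallskip
\emph{Step 3: the case of equality.}
We now use the assumptions $H\geq0$ and $\deg L\geq0$. By \eqref{eq-berger} and \eqref{eq-degree}, $H$ vanishes on $V$ at every point of $X_o$. Divide \eqref{eq-circle} by $t^2$ and let $t\to0$. We get $R(v,\bar v,w,\bar w)\geq0$ for all $v\in V$ and $w\in T_X$, and summing gives $\tr(P\Ric)\geq0$. Then \eqref{eq-CW} forces $\dbar P=0$ on $X_o$.

By Riemann's extension theorem, the bounded holomorphic endomorphism $P$ extends holomorphically to $X$. By continuity, the extension is an orthogonal projection and $H$ vanishes on its image. A holomorphic hermitian endomorphism is parallel, because $\nabla_iP=(\nabla_{\bar\imath}P)^*=0$. The image and the kernel of $P$ are the required subbundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quot}]
Write $\Xu=M\times N$ as in Lemma \ref{lem-deRham}. The holomorphic sectional curvature of $M$ is zero, so by polarization $M$ is flat. Being complete and simply connected, it is the Euclidean space $\C^m$.

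By Lemma \ref{lem-RC}, the inclusion $F\subset X$ lifts to an isometric holomorphic embedding of $F$ into $\C^m\times N$. Since $T_F=W|_F$, the image is an open subset of a slice $\{z\}\times N$. It is also compact, hence equal to the slice. Thus $N\cong(F,g|_F)$.

A deck transformation $\gamma\in\Gamma:=\pi_1(X)$ preserves the pull-backs of $V$ and $W$. So it has the form $\gamma(z,x)=(\gamma_1z,\gamma_2x)$ with holomorphic isometries $\gamma_1$ and $\gamma_2$. The action of $\Gamma$ on $\C^m$ is properly discontinuous because $F$ is compact, and cocompact because $X$ is compact. The stabilizer $G$ of a point $z\in\C^m$ is therefore a finite group, and it acts freely on $\{z\}\times F$. The quotient $F/G$ is smooth and projective, and it is rationally connected as an image of $F$. By Lemma \ref{lem-RC} the covering $F\to F/G$ is trivial, that is, $G=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
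Take $f\colon X\dashrightarrow Z$ as in Lemma \ref{lem-MRC}. Let $F$ be a general fiber, and put $n:=\dim X$ and $m:=\dim Z$. We first check the assumptions of Theorem \ref{thm-quot}. If $m=0$, they hold with $V=0$, so suppose that $m>0$.

The map $f$ is defined outside a set of codimension at least two. Hence the pull-backs by $f$ of line bundles and of their sections extend uniquely to $X$. Put $L:=f^*K_Z$. The pull-back of $m$-forms defines a section $\eta\in H^0(X,\Omega_X^m\otimes L^{-1})$. Where $f$ is a submersion, $\eta$ is non-zero and decomposable, with $\Ker\eta=\Ker df$. By continuity it is decomposable everywhere. Let $D$ be an ample line bundle on $Z$. For every $k\geq1$, the bundle $kK_Z+D$ is big, so some positive multiple of it has a non-zero section. Pulling back gives $k\deg L+\deg f^*D\geq0$ for all $k$, and thus $\deg L\geq0$. Theorem \ref{thm-key} now gives a parallel orthogonal decomposition $T_X=V\oplus W$ with $H=0$ on $V$ and $W|_F=T_F$, as required.

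By Theorem \ref{thm-quot}, we have $X=(\C^m\times F)/\Gamma$ with $\Gamma=\pi_1(X)$, and $Y:=\C^m/\Gamma$ is a compact complex manifold with a flat K\"ahler metric $g_Y$. The first projection induces a holomorphic map $\phi\colon X\to Y$, which is a product with fiber $F$ over any small ball. The metric $g_F:=g|_F$ has semi-positive holomorphic sectional curvature, since it is a factor of a K\"ahler product with this property. This proves (3) and the product decomposition in (2).

If $\alpha$ is a K\"ahler form on $X$ with integral class, then the fiber integral $\phi_*(\alpha^{n-m+1})$ is a K\"ahler form on $Y$ with integral class. So $Y$ is projective by Kodaira's theorem, and $\phi$ is a morphism. Every map $\mathbb{P}^1\to Y$ lifts to $\C^m$ and is constant. Hence $\phi$ contracts all rational curves, and it is an MRC fibration.

By Lemma \ref{lem-Bieberbach}, the elements of $\Gamma$ acting on $\C^m$ by translations form a normal subgroup $\Lambda\cong\mathbb{Z}^{2m}$ of finite index. The torus $A:=\C^m/\Lambda$ is a finite \'etale cover of $Y$, hence an abelian variety. We have $X^*=(\C^m\times F)/\Lambda$, which gives the diagram in (2). Finally, a holomorphic map from $X^*$ to a complex torus is constant on the rationally connected fibers of the bundle $X^*\to A$, so it factors through $A$. Thus $X^*\to A$ is the Albanese map, and (1) and (2) are proved.
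\end{proof}

\begin{rem}
Steps 1 and 2 above use no sign assumption, so \eqref{eq-degree} holds on every compact K\"ahler manifold. A torsion-free quotient $T_X\to Q$ of rank $m$ defines a decomposable section of $\Omega^m_X\otimes\det Q$, and \eqref{eq-degree} becomes $\deg Q\geq\int_XS(P)$. In particular, if the holomorphic sectional curvature of $g$ is semi-positive, then every torsion-free quotient of $T_X$ has non-negative degree with respect to $g$.
\end{rem}

\begin{thebibliography}{BDPP13}

\bibitem[BG65]{BG65}
R.~L. Bishop and S.~I. Goldberg, \emph{On the second cohomology group of a Kaehler manifold of positive curvature}, Proc. Amer. Math. Soc. \textbf{16} (1965), 119--122.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

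\bibitem[Cam92]{Cam92}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem[CDP15]{CDP15}
F.~Campana, J.-P. Demailly, and T.~Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in: Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{417}, 2015, 71--91.

\bibitem[Cha86]{Cha86}
L.~S. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[CG71]{CG71}
J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[Deb01]{Deb01}
O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[Dem]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[GHS03]{GHS03}
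T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HW20]{HW20}
G.~Heier and B.~Wong, \emph{On projective K\"ahler manifolds of partially positive curvature and rational connectedness}, Doc. Math. \textbf{25} (2020), 219--238.

\bibitem[H\"or07]{Hor07}
A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

\bibitem[HSW81]{HSW81}
A.~Howard, B.~Smyth, and H.~Wu, \emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I}, Acta Math. \textbf{147} (1981), 51--56.

\bibitem[KN]{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, I, II}, Interscience, 1963 and 1969.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

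\bibitem[Mat18]{Mat18}
S.~Matsumura, \emph{On morphisms of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature}, arXiv:1809.08859.

\bibitem[Mat22]{Mat22}
S.~Matsumura, \emph{On projective manifolds with semi-positive holomorphic sectional curvature}, Amer. J. Math. \textbf{144} (2022), 747--777; arXiv:1811.04182.

\bibitem[Mat25]{Mat25}
S.~Matsumura, \emph{Fundamental groups of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature}, arXiv:2502.00367.

\bibitem[Mok88]{Mok88}
N.~Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem[Sim88]{Sim88}
C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.

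\bibitem[Sve03]{Sve03}
M.~Svensson, \emph{Holomorphic foliations, harmonic morphisms and the Walczak formula}, J. London Math. Soc. (2) \textbf{68} (2003), 781--794.

\bibitem[UY86]{UY86}
K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[Wal90]{Wal90}
P.~G. Walczak, \emph{An integral formula for a Riemannian manifold with two orthogonal complementary distributions}, Colloq. Math. \textbf{58} (1990), 243--252.

\bibitem[Wan26]{Wan26}
X.~Wang, \emph{Disjoint divisors and splitting rigidity under nonnegative orthogonal Ricci curvature}, arXiv:2611.27864.

\bibitem[Yan18]{Yan18}
X.~Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. \textbf{6} (2018), 183--212.

\bibitem[ZZ23]{ZZ23}
S.~Zhang and X.~Zhang, \emph{On the structure of compact K\"ahler manifolds with nonnegative holomorphic sectional curvature}, arXiv:2311.18779.

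\bibitem[ZZ25]{ZZ25}
S.~Zhang and X.~Zhang, \emph{Compact K\"ahler manifolds with partially semi-positive curvature}, arXiv:2504.13155.

\end{thebibliography}

\end{document}
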